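# GAUSSIAN REDUCTION OF FUNCTIONAL QUASI-LIKELIHOOD MODELS

Claude

*Autonomous unpublished manuscript*

The generalized functional linear model specifies only the conditional mean and variance of a scalar response given a random curve. We show that data from this model can be converted into data from a Gaussian regression with the same predictors and the same parameter function, with an error that vanishes in total variation. The conversion uses neither the distribution of the predictor nor that of the errors, and the latter may depend on the curve in an arbitrary way. Under moment conditions, it is valid on every bounded set of parameter functions if the eigenvalues of the predictor are $O(j^{-a})$ with $a>1$. For $a=1$ no such conversion exists.

For exponential families the conversion can be reversed. Functional logistic and Poisson regression are therefore asymptotically equivalent to Gaussian regression, and not knowing the error distribution costs nothing in asymptotic minimax risk, for any bounded loss. We also treat unknown link and variance functions. The main tool is a finite sample theorem for arbitrary designs.

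**1. Introduction.** When a binary outcome or a count is regressed on a curve, the distribution of the response is often less well understood than its mean and variance. Müller and Stadtmüller (2005) therefore formulated the generalized functional linear model as a quasi-likelihood model. In fixed dimension, the justification for this approach is classical: the estimating equation behaves asymptotically as if the responses were Gaussian, or came from an exponential family [Wedderburn (1974), McCullagh (1983)].

For functional predictors this principle has been verified one problem at a time. Müller and Stadtmüller proved asymptotic normality of one quadratic form, in models truncated at $p=o(n^{1/4})$ components. They named nonnormality as an obstacle to a theory of order selection. Later work gave convergence rates [Cardot and Sarda (2005)], minimax rates in exponential families [Dou, Pollard and Zhou (2012)], tests and intervals [Shang and Cheng (2015)], and rates for unknown links [Chen, Hall and Müller (2011)].

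We prove the principle for all problems with bounded loss at once. A single randomized transformation turns the sample into one that is nearly indistinguishable from a Gaussian regression sample of the same size. Every estimator, test, confidence band or order selector for the Gaussian model thus has a counterpart with the same asymptotic distribution. The model is not truncated, and neither smoothness of the parameter function nor spacing of the eigenvalues is assumed.

The closest results belong to the theory of asymptotic equivalence [Le Cam (1986), Brown and Low (1996), Nussbaum (1996)]. Grama and Nussbaum (1998, 2002) treat responses from a known parametric family on a one-dimensional grid. Meister (2011) treats the functional linear model with Gaussian errors. Errors are also Gaussian in the multivariate and additive models of Reiß (2008) and Jirak, Meister and Rohde (2026). Cai and Zhou (2009) handle a common unknown symmetric error law by taking medians of neighboring observations. In our setting there are no close neighbors to pool, and the error law may change from one observation to the next, so that it cannot be estimated.

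The main idea is to absorb the responses, one at a time, into an auxiliary Gaussian vector. Each step is arranged so that the resulting density is an *affine* function of the response. Averaging over any error law with mean zero then returns exactly the Gaussian density. Several ingredients have earlier sources. Zhai (2018) absorbs summands into a Gaussian vector in the Wasserstein metric, and Liu, Sah and Sawhney (2022) construct a random walk that preserves a Gaussian law. The flow is of the type introduced by Moser (1965), and the change of measure is that of empirical likelihood [Owen (2001)]. The triangular treatment of frequencies follows Reiß (2008), and the sample splitting follows Nussbaum (1996).

Section 2 describes the model and Section 3 the transformation. The main results are in Section 4, and lower bounds in Section 5. Sections 6 and 7 contain the main proofs. The remaining proofs are in the Appendix.

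**2. The functional quasi-likelihood model.** We observe i.i.d. pairs $(X_i,Y_i)$, $i=1,\dots,n$, with $X_i\in L^2(\mathcal T)$ and

$$
Y_i=g(\eta_i)+\tilde\sigma(\eta_i)e_i,\qquad \eta_i=\alpha+\int\beta(t)X_i(t)\,dt, \tag{1}
$$

where $\mathbf E(e|X)=0$ and $\mathbf E(e^2|X)=1$. The conditional law of $e$ is unknown and may depend on $X$ and on $(\alpha,\beta)$. Our basic assumptions are that $\alpha^2+\int\beta^2\le R^2$ for a fixed $R$, that $g\in C^2$ with $g'>0$, and that $\tilde\sigma\in C^1$ is positive.

The accompanying Gaussian model consists of the pairs $(X_i,Z_i)$, with the same predictor law and

$$
Z_i=H(\eta_i)+\xi_i,\qquad H(\eta)=\int_0^\eta\frac{g'(v)}{\tilde\sigma(v)}\,dv. \tag{2}
$$

Here and below the $\xi_i$ are standard normal and independent of everything else. For Poisson regression with log link, for example, $H(\eta)=2(e^{\eta/2}-1)$.

Put $\tilde X=(1,X)$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\Sigma=\mathbf E(\tilde X\otimes\tilde X)$. We write $|\cdot|$ for Euclidean and Hilbert space norms, $|\cdot|_q$ for $\ell^q$ norms, and $\|\cdot\|_q$ for $L^q$ norms of random variables. Products of vectors are coordinatewise. A *kernel* is a Markov kernel, that is, a randomized transformation. Distances between laws are in total variation.

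**3. Transformation of the responses.** We begin with a fixed design and standardized responses. Let $n\ge3$, $T\ge1$ and $\delta>0$. Let $z_1,\dots,z_n$ be vectors in a Hilbert space with $|z_i|\le\delta$, and set

$$
\Theta=\{(\langle b,z_i\rangle)_{i\le n}:|b|\le1\}.
$$

THEOREM 3.1. *There is an absolute constant $C$ for which the following holds.*

(a) *There is a kernel $K$, depending only on $(z_i)$, $\delta$ and $T$, with this property. If $V$ has independent coordinates in $[-T,T]$, with arbitrary laws and with variances $s^2=(s_i^2)$, then for every $\theta\in\Theta$ the law of $K(V)$ is within*

$$
C(T\log n)^C\{\delta+|\mathbf EV-\theta|+|s^2-1|_4^2+n^{-1}\} \tag{3}
$$

*of $N(\theta,I)$.*

(b) *Let $\delta T\le1$, and let $F_i$ be given laws on $[-T,T]$ with mean $0$ and variance $1$. There is a kernel that, for every $\theta\in\Theta$, maps $N(\theta,I)$ to within*

$$
C(T\log n)^C\{\delta+|\theta|_4^2+n^{-1}\} \tag{4}
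$$

*of the product of the laws $(1+\theta_iy)F_i(dy)$.*

The dimension of $\Theta$ does not enter, and $|\theta|$ may be as large as $\delta\sqrt n$. We construct $K$ in four steps.

*Frequency blocks.* Let $L=\lceil\log_2n\rceil$ and $\ell_k=2^{k-L}$ for $0\le k\le L$. Define orthogonal projections $\Pi_0,\dots,\Pi_L$ with sum $I$ as follows. For $k<L$, the sum $\Pi_0+\dots+\Pi_k$ projects onto the eigenvectors of the Gram matrix $(\langle z_i,z_j\rangle)$ with eigenvalue at least $\delta^2/\ell_k$. This matrix has diagonal at most $\delta^2$, its eigenvalues on the range of $\Pi_k$ are at most $2\delta^2/\ell_k$, and its square root maps the unit ball onto $\Theta$. Hence

$$
(\Pi_k)_{ii}\le\ell_k,\qquad |\Pi_k\theta|^2\le2\delta^2/\ell_k\quad\text{for }\theta\in\Theta. \tag{5}
$$

*Absorbing one response.* Put $h=1/\{16T(L+1)\}$ and $M=C_1(T\log n)^2$, with $C_1$ a large absolute constant. Let $w(x)=w_0(x/h)$, where $w_0$ is a fixed smooth function with values in $[0,1]$ that equals $1$ on $[-1,1]$, vanishes outside $[-2,2]$, and satisfies $|w_0'|\le2$.

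Let $u_0,\dots,u_L\in\mathbb R^n$ be orthogonal with $|u_k|\le1/M$, and let $|e|\le2T$. For $t\in[k,k+1]$ define

$$
\psi_k(x)=xw(x)-|u_k|^2w'(x),\qquad
\Psi_t(\zeta)=\sum_{j<k}\psi_j(\langle u_j,\zeta\rangle)+(t-k)\psi_k(\langle u_k,\zeta\rangle).
$$

Then $|\psi_k|\le4h$ and $|e\Psi_t|\le1/2$. Let $S_e$ be the flow, from time $0$ to time $L+1$, of

$$
\frac{d\zeta}{dt}=\frac{e\,w(\langle u_k,\zeta\rangle)}{1+e\Psi_t(\zeta)}\,u_k,\qquad k\le t<k+1. \tag{6}
$$

The field is smooth with bounded derivatives, so $S_e$ is a diffeomorphism. If $\phi$ is the $N(0,I)$ density, then

$$
\partial_t\{(1+e\Psi_t)\phi\}=e\psi_k(\langle u_k,\cdot\rangle)\phi=-\operatorname{div}\{e\,w(\langle u_k,\cdot\rangle)u_k\phi\}.
$$

This is the continuity equation of (6), and we obtain the following.

LEMMA 3.1. *If $\zeta\sim N(0,I)$, then $S_e(\zeta)$ has density $(1+e\Psi_{L+1})\phi$. In particular, $S_e(\zeta)\sim N(0,I)$ whenever $e$ is random, independent of $\zeta$, and has mean zero.*

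*Sweeps.* Let $J\subset\{1,\dots,n\}$ have $N$ elements, and let inputs $e_i\in[-2T,2T]$, $i\in J$, be given. Draw a uniformly random ordering $i_1,\dots,i_N$ of $J$, and draw $\zeta_0\sim N(0,I)$. At step $\nu$, with $i=i_\nu$ and $\mathbf 1_i$ the $i$th unit vector, set

$$
\zeta_\nu=S_{e_i}(\zeta_{\nu-1}),\qquad u_k=\frac{\Pi_k\mathbf 1_i}{c_k(\nu)},\qquad c_k(\nu)=\Big(M^2\ell_k+\frac{\nu}{2N}\Big)^{1/2}. \tag{7}
$$

*Centering.* For $U\in\mathbb R^n$, let $\hat\theta(U)=\sum_k\hat\theta_k$, where $\hat\theta_k$ is the shortest vector in the range of $\Pi_k$ with

$$
|\hat\theta_k|^2\le2\delta^2/\ell_k,\qquad |\hat\theta_k-\Pi_kU|_\infty\le M\sqrt{\ell_k}, \tag{8}
$$

or $0$ if there is none. Form $J$ by fair coin tosses, and let $D_J$ be the projection onto the coordinates in $J$.

Sweep over $J$ with $e_i=V_i-\hat\theta_i$, where $\hat\theta=\hat\theta(2D_{J^c}V)$, and put $Z'=\hat\theta+\sqrt2\,\zeta_N$. Repeat this on $J^c$ with $\hat\theta=\hat\theta(Z')$ to obtain $Z''$. Finally, set $K(V)=(Z'+Z'')/2$. If a step is undefined, the output is $0$.

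**4. Asymptotic inference.** We use the following conditions. Those involving $q$ are required for every $q\ge2$.

(M1) $\|e\|_q\le C_q'$.

(M2) $\|\langle b,\tilde X\rangle\|_q\le C_q\|\langle b,\tilde X\rangle\|_2$ for all $b$.

(M3) $\lambda_j\le C_0j^{-a}$ for some $a>1$.

(M4) With $B(t)=\max_{|\eta|\le t}(g'+|g''|+\tilde\sigma+1/\tilde\sigma+|\tilde\sigma'|)(\eta)$, we have $\|B(|\langle b,\tilde X\rangle|)\|_q\le C_q$ for $|b|\le R+R^2$.

Condition (M2) holds for Gaussian processes, and it does not require independent principal component scores. Condition (M4) follows from (M2) and (M3) if $B$ grows polynomially, as it does under the link and variance conditions of Müller and Stadtmüller (2005). For logistic, Poisson and log-linear gamma regression, $B$ grows exponentially, and (M4) holds for sub-Gaussian predictors. All bounds below are uniform over the parameters and laws that satisfy the conditions with given constants.

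We say that (1) has an *exponential submodel* if some natural exponential family has variance $\tilde\sigma^2(\eta)$ at mean $g(\eta)$ for all $\eta$, and its standardized errors satisfy (M1) for all admitted parameters and predictor laws. In the three examples above this follows from (M4), for suitable $C_q'$.

THEOREM 4.1. *Assume* (M1)–(M4), *and let $0<\gamma<(a-1)/(2a+2)$.*

(a) *There is a kernel that maps the sample from* (1) *to within $O(n^{-\gamma})$ of the sample from* (2). *It leaves the predictors unchanged. It does not depend on $(\alpha,\beta)$, on the law of $X$, or on the conditional law of $e$.*

(b) *If there is an exponential submodel, there is a kernel with the same properties that maps the sample from* (2) *to within $O(n^{-\gamma})$ of the sample from that submodel. The Le Cam distance between these two experiments is therefore $O(n^{-\gamma})$.*

For given $a$ and $\gamma$, the proof uses only finitely many moments. Composing the two kernels turns any responses with the Poisson mean–variance relation, say, into Poisson responses. This gives a decision-theoretic form of the quasi-likelihood principle.

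COROLLARY 4.1. *In the setting of Theorem* 4.1(b), *consider any loss with values in $[0,1]$ that depends on the action, on $(\alpha,\beta)$ and on the law of $X$. The minimax risks in model* (1), *in its exponential submodel, and in model* (2) *differ by $O(n^{-\gamma})$, uniformly over all such losses.*

If the first $m=\lceil n/\log n\rceil$ observations are set aside, the Gaussian model can be made linear.

COROLLARY 4.2. *Under the conditions of Theorem* 4.1(a), *there are weights $w_i=H'(\hat\eta_i)^2$, with $\hat\eta_i$ fitted from the first $m$ observations, and randomized working responses $Z_i^*$, $i>m$, with the following property. Jointly with the first $m$ observations and all predictors, the $Z_i^*$ are within $O(n^{-\gamma})$ in law of*

$$
\alpha+\int\beta(t)X_i(t)\,dt+w_i^{-1/2}\xi_i,\qquad i>m.
$$

*Choose $p$ basis functions from the predictors, for instance estimated eigenfunctions, so that the weighted design matrix $D$, including the intercept, has rank $p+1$. Let $\hat\beta^{(p)}$ and $\beta^{(p)}$ be the weighted least squares coefficients of $(Z_i^*)$ and of $(\eta_i)$. Then the law of $|D(\hat\beta^{(p)}-\beta^{(p)})|^2$ is within $O(n^{-\gamma})$ of $\chi^2_{p+1}$, uniformly in $p<n-m$.*

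This is a counterpart of Theorem 4.1 of Müller and Stadtmüller (2005) without a growth condition on $p$. It also places order selection in the Gaussian setting of Shibata (1981). Both statements concern the working responses, and not the estimating equation or the deviance of the original ones.

We turn to unknown link and variance functions, as in the semiparametric quasi-likelihood regression of Chiou and Müller (1998). Let $\eta=\langle\beta,X\rangle$ with $|\beta|\le R$, and

$$
Y=g(G_1(\eta))+\tilde\sigma(G_1(\eta))\exp\{G_2(\eta)\}\,e, \tag{9}
$$

where $G=(G_1,G_2)$ is unknown. The given functions $g$ and $\tilde\sigma$ now only fix a scale. One may take $g(v)=v$ and $\tilde\sigma=1$.

(R1) For an integer $r\ge2$, $G\in C^r$, and $|G(0)|$ and $|G^{(j)}|$, $1\le j\le r$, are at most $R$. Also $G_1'\ge1/R$. On each of the two half-lines $|v|\ge R$, $G_1$ is affine and $G_2$ is constant.

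(R2) For each $A$, the index $\eta$ has density at least $c_A>0$ on $[-A,A]$. There is $c>0$ such that $P(|\langle b,X\rangle-u(\eta)|\ge c\,\sigma_b)\ge c$ for all $b$ and all measurable $u$. Here $\sigma_b$ is the $L^2$ distance of $\langle b,X\rangle$ from the affine functions of $\eta$.

Condition (R2) identifies the direction of $\beta$. It holds for Gaussian predictors when $\operatorname{Var}(\eta)$ is bounded away from zero.

THEOREM 4.2. *In model* (9), *assume* (M1)–(M4), (R1), (R2) *and $a>1+1/(2r)$. The following holds for some $\gamma>0$.*

(a) *There are an estimate $\hat s(\cdot)$, based on the first $m$ observations, and a kernel free of all unknowns, whose output is within $O(n^{-\gamma})$ in law of*

$$
\mathbf E(Y_i|X_i)+\hat s(X_i)\xi_i,\qquad i>m,
$$

*jointly with the first $m$ observations and all predictors. With probability $1-O(n^{-\gamma})$,*

$$
\max_{i>m}\big|\hat s^2(X_i)/\operatorname{Var}(Y_i|X_i)-1\big|=O(n^{-\gamma}).
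$$

(b) *If $G_2\equiv0$, so that only the link is unknown, both parts of Theorem* 4.1 *hold with this $\gamma$ and with $H(G_1(\eta_i))$ in place of $H(\eta_i)$.*

**5. Limits of the reduction.** For bounded responses, the term $\delta$ in (3) is of the right order up to logarithms. The condition $a>1$ cannot be relaxed to $a=1$.

THEOREM 5.1. (a) *Fix $\delta\in(0,1]$. Let the $V_i$ be independent signs with means $\theta_i$, where $|\theta|\le\delta$ and $|\theta|_\infty\le n^{-1/3}$. For any sequence of kernels, the largest distance between the law of the output and $N(\theta,I)$ has lower limit at least $c\delta$, where $c>0$ is absolute.*

(b) *Consider logistic regression under* (M1)–(M4), *with suitable constants and $a=1$. No sequence of kernels maps* (1) *to* (2) *with uniformly vanishing error, even if $|X|=1$ and the kernels may alter the predictors.*

We do not claim that the exponent in Theorem 4.1, or the threshold in Theorem 4.2, is optimal.

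**6. Proof of Theorem 3.1 and auxiliary results.** In this section and in the proofs of its lemmas, $\lesssim$ and $O(\cdot)$ hide a factor $M^C$ with $C$ absolute. We may assume that the expression in braces in (3) or (4) is below $M^{-C_2}$, where $C_2$ exceeds all exponents that arise. Otherwise there is nothing to prove. Then $|\hat\theta|_\infty\le\sqrt2(L+1)\delta\le1$ by (5) and (8), so the inputs of the sweeps lie in $[-2T,2T]$.

We use two elementary facts. The distance between $N(x,I)$ and $N(y,I)$ is at most $|x-y|$. If $p_i,q_i\ge1/4$ are densities with respect to probability measures, the distance between their products is at most $C(\sum_i\sup|p_i-q_i|^2)^{1/2}$, by the Hellinger bound.

Call $J$ *balanced* if $n/4\le N\le3n/4$ and

$$
\|\Pi_j(2D_J-I)\Pi_k\|\le M\sqrt{\ell_k}\qquad\text{for }j\le k. \tag{10}
$$

The complement of a balanced set is balanced. The central step is the following.

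PROPOSITION 6.1. *Let $J$ be balanced. Let $\vartheta\in\mathbb R^n$ have blocks $\vartheta_k=\Pi_k\vartheta$ with*

$$
|\vartheta_k|^2\le8\delta^2/\ell_k,\qquad|\vartheta_k|_\infty\le2M\sqrt{\ell_k}. \tag{11}
$$

*Write $\vartheta(i)$ for the coordinates of $\vartheta$. Let $e_i$, $i\in J$, be independent with laws $(1+\vartheta(i)e)F_i^0(de)$, where $F_i^0$ is a law on $[-2T,2T]$ with mean zero. Put $v_i=\mathbf Ee_i^2$ for $i\in J$, and $v_i=1$ otherwise.*

*Then the law of $\zeta_N$ is within $O(\delta+|v-1|_4^2)$ of $N(\vartheta/\sqrt2,I)$. Conversely, a kernel that depends on $(F_i^0)$ but not on $\vartheta$ maps this normal law to within the same distance of the law of $(e_i)$.*

By (5) and (11),

$$
|\vartheta_k|_\infty\le3\delta,\qquad|\vartheta_k|_4^2\le|\vartheta_k|_\infty|\vartheta_k|\lesssim\delta. \tag{12}
$$

To prove the proposition, we first describe the map $S_e$. Put $\tau_{jk}=1$ for $j<k$, and $\tau_{kk}=1/2$.

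LEMMA 6.1. *We have $S_e(\zeta)=\zeta+\sum_kQ_ku_k$, where $Q_k$ is a smooth function of $e$ and of $x_j=\langle u_j,\zeta\rangle$, $j\le k$. Everywhere, $|Q_k|+|\partial Q_k/\partial x_j|\lesssim1$. If all $|x_j|\le h/2$, then for $j\le k$,*

$$
|Q_k-e|+|\partial Q_k/\partial x_j+\tau_{jk}e^2|\lesssim\max_{l\le k}(|x_l|+|u_l|).
$$

Let $P_0$ be the joint law of the ordering, $\zeta_0$ and $(e_i)$ when $e_i\sim F_i^0$. By Lemma 3.1, under $P_0$ each $\zeta_\nu$ is $N(0,I)$, conditionally on the ordering. Put $m_\nu=\sum_kc_k(\nu)\vartheta_k$ and

$$
\Lambda_\nu=\prod_{l\le\nu}(1+\vartheta(i_l)e_{i_l}),\qquad
\Lambda_\nu^*=\exp\{\langle m_\nu,\zeta_\nu\rangle-|m_\nu|^2/2\}.
$$

Both are probability densities with respect to $P_0$, and $\Lambda_NP_0$ is the actual law. Under $\Lambda_\nu^*P_0$, the vector $\zeta_\nu$ is $N(m_\nu,I)$ and is independent of the ordering. Let $\Delta_\nu$ be the $L^2(P_0)$ distance between $\sqrt{\Lambda_\nu}$ and $\sqrt{\Lambda_\nu^*}$. By (11),

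$$
\Delta_0\le|m_0|\lesssim\delta,\qquad|m_N-\vartheta/\sqrt2|\lesssim\delta. \tag{13}
$$

Fix $\nu$ and put $m'=m_\nu-m_{\nu-1}$. If $i_\nu=i$, then $\langle m_\nu,u_k\rangle=\vartheta_k(i)$. So the increment of $\log(\Lambda^*/\Lambda)$ at step $\nu$ is $\Omega_i(e_i,\zeta_{\nu-1})$, where

$$
\Omega_i(e,\zeta)=\sum_k\vartheta_k(i)Q_k-\log(1+\vartheta(i)e)+\langle m',\zeta-m_{\nu-1}\rangle-|m'|^2/2. \tag{14}
$$

Let $\mathbf E_i$ integrate $e$ against $(1+\vartheta(i)e)F_i^0$. Let $\mathbf E_*$ and $\|\cdot\|_*$ denote the mean and the $L^2$ norm for $\zeta\sim N(m_{\nu-1},I)$. Define

$$
W_i(\zeta)=\mathbf E_i\{1-\exp(\Omega_i/2)\},\qquad \bar W=\frac1N\sum_{i\in J}W_i,
$$

$$
d_\nu^2=\frac1N\sum_{i\in J}\mathbf E_*\mathbf E_i\{1-\exp(\Omega_i/2)\}^2.
$$

Lemma 3.1 gives $\mathbf E_*\mathbf E_i\exp(\Omega_i)=1$. Hence $\mathbf E_*\bar W=d_\nu^2/2$ exactly, whatever the higher moments of the $F_i^0$ may be.

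LEMMA 6.2. *We have $d_\nu\lesssim\delta/\sqrt\nu$ and $\|\nabla\bar W\|_*\lesssim\delta/\nu+|v-1|_4^2/\sqrt{n\nu}$.*

With $i=i_\nu$,

$$
\sqrt{\Lambda_\nu}-\sqrt{\Lambda_\nu^*}
=\sqrt{1+\vartheta(i)e_i}\,\Big[\sqrt{\Lambda_{\nu-1}}-\sqrt{\Lambda_{\nu-1}^*}+\sqrt{\Lambda_{\nu-1}^*}\,\{1-\exp(\Omega_i/2)\}\Big].
$$

Square this identity and condition on the first $\nu-1$ steps. The cross term contains the average of $W_i(\zeta_{\nu-1})$ over the $N-\nu+1$ unused indices. By the Cauchy–Schwarz inequality,

$$
\Delta_\nu^2\le\Delta_{\nu-1}^2+2\Delta_{\nu-1}b_\nu+d_\nu^2, \tag{15}
$$

where $b_\nu$ is the $L^2(\Lambda_{\nu-1}^*P_0)$ norm of that average.

Under this law, the unused indices are a simple random sample from $J$, independent of $\zeta_{\nu-1}$. Also $N^{-1}\sum_i\|W_i\|_*^2\le d_\nu^2$. The variance bound for a sample mean, followed by the Gaussian Poincaré inequality, gives

$$
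b_\nu\le\|\bar W\|_*+\frac{d_\nu}{\sqrt{N-\nu+1}}
\le\frac{d_\nu^2}2+\|\nabla\bar W\|_*+\frac{d_\nu}{\sqrt{N-\nu+1}}.
$$

By Lemma 6.2, $\sum d_\nu^2\lesssim\delta^2$ and $\sum b_\nu\lesssim\delta+|v-1|_4^2$. Summing (15) yields

$$
\max_\nu\Delta_\nu\le\Big(\Delta_0^2+\sum d_\nu^2\Big)^{1/2}+2\sum b_\nu\lesssim\delta+|v-1|_4^2.
$$

This bounds the distance between $\Lambda_NP_0$ and $\Lambda_N^*P_0$. With (13), the first assertion follows.

Since $\Lambda_N^*$ is a function of $\zeta_N$, the conditional law of $(e_i)$ given $\zeta_N$ is the same under $\Lambda_N^*P_0$ as under $P_0$. This is the converse kernel. Explicitly, one runs the sweep backward, drawing $e$ from $(1+e\Psi_{L+1}(\zeta))F_i^0(de)$ and applying $S_e^{-1}$. Proposition 6.1 is proved.

PROOF OF THEOREM 3.1. For symmetric $n\times n$ matrices $A_i$ and independent fair signs, Tropp (2012) gives

$$
P\Big(\Big\|\sum\pm A_i\Big\|\ge t\Big)\le2n\exp\Big\{-t^2\Big/\Big(2\Big\|\sum A_i^2\Big\|\Big)\Big\}.
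$$

Take $A_i=\Pi\mathbf 1_i\mathbf 1_i^T\Pi$ with $\Pi=\Pi_0+\dots+\Pi_k$. Then $\|\sum A_i^2\|\le2\ell_k$ by (5). With Hoeffding's inequality for $N$, it follows that $J$ is balanced with probability $1-O(1/n)$.

Put $\varrho=\mathbf EV-\theta$ and $U=2D_{J^c}V$. The coordinates of $U$ are independent and bounded by $2T$, and $\mathbf EU=\theta+\varrho$. The rows of $\Pi_k$ have length at most $\sqrt{\ell_k}$. By Hoeffding's inequality, with probability $1-O(1/n)$,

$$
|\Pi_k(U-\theta)|_\infty\le M\sqrt{\ell_k}\qquad\text{for all }k.
$$

The same is true for $U\sim N(\theta,2I)$. On this event $\Pi_k\theta$ satisfies (8), and so $\vartheta=\theta-\hat\theta(U)$ satisfies (11).

(a) Condition on $J$ and $V_{J^c}$ in these events. The input $e_i$ has mean $\mu_i=\vartheta(i)+\varrho_i$. The function $t\mapsto\mathbf E\{e_i/(1+te_i)\}$ equals $\mu_i$ at $0$, and has derivative $-1+O(|s_i^2-1|+\mu_i^2+|t|)$ for $|t|\le1/(4T)$. It therefore has a root

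$$
t_i=\mu_i+O\{|\mu_i|(|s_i^2-1|+|\mu_i|)\}.
$$

Let $F_i^0$ have density $1/(1+t_ie)$ with respect to the law of $e_i$. It has mean zero. It has mass one because $1/(1+te)=1-te/(1+te)$.

The law of $e_i$ is thus $(1+t_ie)F_i^0$. By (12), replacing every $t_i$ by $\vartheta(i)$ changes the joint law by $O(\delta+|\varrho|+|s^2-1|_4^2)$. After this replacement,

$$
|v_i-1|\lesssim|s_i^2-1|+|\vartheta(i)|+|\varrho_i|.
$$

By Proposition 6.1, up to an error of the order (3), $Z'$ is $N(\theta,2I)$ and is independent of $(J,V_{J^c})$. Under the latter law, the same argument applies to the second sweep, conditionally on $(J,Z')$. So $Z'$ and $Z''$ are independent $N(\theta,2I)$ vectors up to an error of the order (3), which proves (a).

(b) Let $V_i$ have law $(1+\theta_iy)F_i(dy)$, so that $\varrho=0$. Now take for $F_i^0$ the law of $e=y-\hat\theta_i$ under $(1+\hat\theta_iy)F_i(dy)$. This law has mean zero and is known. Relative to it, $e_i$ has density

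$$
\frac{1+\theta_iy}{1+\hat\theta_iy}=1+\vartheta(i)e+O(|\vartheta(i)\hat\theta_i|).
$$

By (12), $|\vartheta\hat\theta|+|v-1|_4^2\lesssim\delta+|\theta|_4^2$. Hence each sweep can be reversed with an error of the order (4).

Given $Z\sim N(\theta,I)$, form the independent vectors $Z'=Z+\xi$ and $Z''=Z-\xi$, and draw $J$. Recover $V_{J^c}$ from $Z''$, using $\hat\theta(Z')$. Then recover $V_J$ from $Z'$, using $\hat\theta(2D_{J^c}V)$. $\square$

**7. Proofs of Theorems 4.1 and 4.2.** We treat both models together. Write $f=(f_1,f_2)$, where $f(x)=(\alpha+\langle\beta,x\rangle,0)$ in (1) and $f(x)=G(\langle\beta,x\rangle)$ in (9). The conditional mean is $\mu=g(f_1)$, and the conditional standard deviation is $s=\tilde\sigma(f_1)\exp f_2$. In model (9), replace $a$ by $\min(a,2r)$.

Put $\epsilon=m^{-a/(2a+2)}$, so that $m\epsilon^2=\epsilon^{-2/a}$. Define

$$
\begin{aligned}
\delta_n&=\epsilon^{1-1/a},&\rho_n&=\epsilon&&\text{in model (1)},\\
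\delta_n&=\epsilon^{1-1/a}+\epsilon^{(2r-2)/(2r+1)},&\rho_n&=\epsilon^{2r/(2r+1)}&&\text{in model (9)}.
\end{aligned}
$$

Let $T=n^\kappa$ with $\kappa>0$ small, and let $n$ be large. From now on, $\lesssim$ and $O(\cdot)$ hide a constant times $T^C$. The exponent $C$ depends neither on $\kappa$ nor on the order $q$ of a moment.

LEMMA 7.1. *From $m$ observations one can compute an operator $\hat\Sigma$ and a function $f^0$ of the same form as $f$, such that the following holds with probability $1-O(m\epsilon^4+1/n)$:*

$$
\tfrac12(\Sigma+\epsilon^2)\le\hat\Sigma+\epsilon^2\le\tfrac32(\Sigma+\epsilon^2), \tag{16}
$$

$$
\mathbf E\big[|f-f^0|^2(X)\,1\{|f(X)|,|f^0(X)|\le A\}\big]\lesssim\epsilon^2\quad\text{for each fixed }A. \tag{17}
$$

*Here $X$ is a new predictor. If $f_2\equiv0$, observations $(X_i,H(f_1(X_i))+\xi_i)$ may be used instead.*

LEMMA 7.2. *There is a map $\Xi$ into a Hilbert space, determined by $(\hat\Sigma,f^0)$, with the following property. If* (16) *and* (17) *hold, then for some $b$ with $|b|\lesssim1$ and for all $q$,*

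$$
\|\Xi(X)\|_q\lesssim\delta_n,\qquad\|f-f^0\|_2\lesssim\epsilon,\qquad\|f-f^0\|_q\lesssim\rho_n,
$$

*and the remainder $\omega=f_1-f_1^0-\langle b,\Xi\rangle$ satisfies $\|\omega\|_2\lesssim\epsilon^2$.*

Condition on a pilot that satisfies (16) and (17), and consider between $m$ and $n$ further observations. Let $\mu^0$ and $s^0$ correspond to $f^0$. By Markov's inequality with $q$ large, with probability $1-O(1/n)$ the following holds at all the new predictors:

$$
\begin{gathered}
B(|f_1|)+B(|f_1^0|)\lesssim1,\qquad|\Xi|\lesssim\delta_n,\qquad|f-f^0|\lesssim\rho_n,\\
\mathbf E[(1+e^2)1\{|e|>T\}\mid X_i]\le n^{-3}.
\end{gathered} \tag{18}
$$

Condition on such predictors. Let $V_i$ be $(Y_i-\mu^0(X_i))/s^0(X_i)$, clipped to $[-3T,3T]$. Clipping occurs only if $|e_i|>T$. Put

$$
\theta_i=\Big(\frac{g'(f_1^0)}{s^0}\langle b,\Xi\rangle\Big)(X_i).
$$

After rescaling $b$ by its known bound, $\theta$ belongs to a set $\Theta$ as in Section 3, with known $z_i$ and $\delta\lesssim\delta_n$. Taylor's formula and (18) give, with all functions evaluated at $X_i$,

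$$
|\mathbf EV_i-\theta_i|+\Big|\frac{\mu-\mu^0}{s^0}-\theta_i\Big|\lesssim|f-f^0|^2+|\omega|+n^{-3}, \tag{19}
$$

$$
|\operatorname{Var}V_i-1|\lesssim|f-f^0|+n^{-3}.
$$

Apply Theorem 3.1(a) and average over the predictors. On (18) we have $\sum_i|f-f^0|^4\lesssim\rho_n^2\sum_i|f-f^0|^2$. By Lemma 7.2, the mean distance of the law of $K(V)$ from $N(\theta,I)$ is therefore

$$
O(\delta_n+\sqrt n\,\epsilon\rho_n). \tag{20}
$$

The probabilities of the exceptional events are of no larger order.

In model (1), the bound (20) is a constant times $n^{C\kappa-(a-1)/(2a+2)}$. In model (9), it is a negative power of $n$ for small $\kappa$ provided that $a(4r+1)>(a+1)(2r+1)$. This is the condition $a>1+1/(2r)$.

*Proof of Theorem* 4.2(a). Take $\hat s=s^0$ and output $\mu^0(X_i)+s^0(X_i)K(V)_i$. The assertions follow from (18)–(20).

*The forward kernel when $f_2\equiv0$.* Output $H(f_1^0(X_i))+K(V)_i$. Since $H'=g'/\tilde\sigma$, the difference $H(f_1)-H(f_1^0)-\theta_i$ obeys the bound in (19). First convert the last $n-m$ observations, using a pilot from the first $m$. Up to the error (20), the converted data follow the Gaussian model and are independent of the first $m$ observations. Compute a new pilot from the converted data, and use it to convert the first $m$ observations. This proves Theorem 4.1(a).

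*The reverse kernel.* In the exponential submodel, we may also require the last bound in (18) for the errors at $f^0$. Take the law of $y=(Y_i-\mu^0)/s^0$ under $f^0$, condition it on $|y|\le3T$, and restandardize it. This changes location and scale by $O(n^{-3})$, and gives a known law $F_i$ on $[-4T,4T]$.

Under $f$, the same conditioning removes probability at most $n^{-3}$. It yields the exponential tilt of $F_i$ with parameter

$$
t_i=\{1+O(n^{-3})\}\,s^0\int_{f_1^0}^{f_1}\frac{g'}{\tilde\sigma^2}
=\theta_i+O(|f-f^0|^2+|\omega|+n^{-3}).
$$

The density of this tilt differs from $1+\theta_iy$ by $O(|t_i-\theta_i|+t_i^2)$. Moreover, $t_i^2+\theta_i^2\lesssim|f-f^0|^2+|\omega|$ on (18). Theorem 3.1(b), applied to $Z_i-H(f_1^0(X_i))$, therefore reproduces the responses with mean error (20).

Apply this first to the first $m$ Gaussian observations, with a pilot from the others. Then apply it to the others, with a pilot from the $m$ new responses. This proves Theorem 4.1(b). The last two arguments hold in both models, so Theorem 4.2(b) follows as well. $\square$

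## APPENDIX

PROOF OF COROLLARY 4.1. Up to $O(n^{-\gamma})$, the minimax risk in (1) is at most that in (2), by Theorem 4.1(a). The latter is at most that in the submodel, by Theorem 4.1(b). The minimax risk in the submodel is at most that in (1), by inclusion. $\square$

PROOF OF COROLLARY 4.2. In Section 7, take $\hat\eta_i=f_1^0(X_i)$ and $Z_i^*=\hat\eta_i+K(V)_i/H'(\hat\eta_i)$. In model (1) the proof of Lemma 7.2 gives $\omega=0$, so (20) yields the first claim. In the Gaussian model, the quadratic form is the squared length of a projection of $\xi$ of rank $p+1$. $\square$

PROOF OF LEMMA 6.1. The $u_k$ are orthogonal. So during $[k,k+1]$ only the coordinate $x_k(t)$ moves, and

$$
\dot x_k=|u_k|^2\Gamma_t(x(t)),\qquad\Gamma_t(x)=\frac{e\,w(x_k)}{1+e\Psi_t},\qquad Q_k=\int_k^{k+1}\Gamma_t(x(t))\,dt.
$$

We have $|\Gamma_t|\le4T$. Since $|\psi_l'|\le C$, also $\sum_l|\partial_l\Gamma_t|\le CT^2(L+1)$.

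Let $A$ be the supremum of $|\partial x_l(t)/\partial x_j|$ over $l,j,t$. The variational equation gives

$$
|\partial x_l(t)/\partial x_j-1\{l=j\}|\le CT^2(L+1)|u_l|^2A.
$$

By the choice of $M$, this implies $A\le2$, so the left side is $O(|u_l|^2)$. The global bounds follow from the chain rule.

Each coordinate moves by at most $4T|u_l|^2\le h/4$. If all $|x_l|\le h/2$, then $w=1$ and $\psi_l(x)=x$ near the whole path. For $t\in[k,k+1]$ we then have $|\Psi_t|\lesssim\max_{l\le k}(|x_l|+|u_l|)$ and $\Gamma_t=e/(1+e\Psi_t)$. The derivative $\partial_l\Gamma_t$ equals $-e^2/(1+e\Psi_t)^2$ for $l<k$, and $(t-k)$ times this for $l=k$. Integration over $t$ completes the proof. $\square$

PROOF OF LEMMA 6.2. Write $c_k=c_k(\nu)$ and $u_{ik}=\Pi_k\mathbf 1_i/c_k$. Put

$$
r_k=\sqrt{\ell_k}/c_k,\qquad y_i=\sum_kr_k|\vartheta_k(i)|+\delta/\sqrt\nu.
$$

The $r_k$ increase with $k$, and $|u_{ik}|\le r_k\le1/M$. By (11), $|\vartheta_k|_\infty\lesssim r_k$. Using $1/c_k\le\sqrt{2N/\nu}$, $\ell_k\ge1/(2n)$ and $c_k(\nu)^2-c_k(\nu-1)^2=1/(2N)$, we find

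$$
|y|\lesssim\delta\sqrt{n/\nu},\qquad|y|_\infty\lesssim\delta,\qquad|m'|\lesssim\frac\delta{\sqrt\nu},\qquad
\Big|m'-\sum_k\frac{\vartheta_k}{4Nc_k}\Big|\lesssim\frac\delta\nu. \tag{21}
$$

Let $\mathcal G$ be the event that $|\langle u,\zeta-m_{\nu-1}\rangle|\le C|u|\sqrt{\log n}$ for $u=m'$ and for all $u=u_{ik}$. For suitable $C$, its complement has probability at most $n^{-8}$. Everywhere,

$$
|\Omega_i|\le O(\delta)+|\langle m',\zeta-m_{\nu-1}\rangle|,\qquad|\nabla\Omega_i|\lesssim\delta.
$$

So $1-\exp(\Omega_i/2)$ and $\nabla W_i$ have $L^4$ norms $O(\delta)$. The complement of $\mathcal G$ thus contributes $O(\delta/n^2)$ to both quantities in the lemma.

We have $|\langle u_{ik},m_{\nu-1}\rangle|\le|\vartheta_k(i)|$. Hence on $\mathcal G$ the coordinates satisfy $|x_k|\le h/2$ and $|x_k|\lesssim r_k$. Lemma 6.1 and (14) give $|\Omega_i|\lesssim y_i+\vartheta(i)^2\lesssim y_i$. This proves the bound on $d_\nu$.

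Differentiating (14) gives

$$
-2\nabla W_i=\sum_jp_j(i)u_{ij}+\mathbf E_i\{\exp(\Omega_i/2)\}\,m',\qquad
p_j(i)=\mathbf E_i\Big\{\exp(\Omega_i/2)\sum_{k\ge j}\vartheta_k(i)\frac{\partial Q_k}{\partial x_j}\Big\}.
$$

On $\mathcal G$, Lemma 6.1 yields

$$
p_j(i)=-\sum_{k\ge j}\tau_{jk}\vartheta_k(i)+O\Big(y_i+|v_i-1|\sum_k|\vartheta_k(i)|\Big).
$$

By (12) and (21), the remainder has Euclidean norm $O(\delta\sqrt{n/\nu}+|v-1|_4^2)$ as a vector indexed by $J$. By (10) and (11), for $j\le k$,

$$
\big|\Pi_jD_J\vartheta_k-\tfrac12 1\{j=k\}\vartheta_k\big|\lesssim\delta.
$$

Now $\sum_{i\in J}p_j(i)u_{ij}=\Pi_jD_Jp_j/c_j$, and $1/(Nc_j)\lesssim(n\nu)^{-1/2}$. Also, the average of $\mathbf E_i\exp(\Omega_i/2)$ over $J$ is $1+O(\delta/\sqrt\nu)$. Therefore, on $\mathcal G$,

$$
-2\nabla\bar W=-\sum_j\frac{\vartheta_j}{4Nc_j}+m'+O\Big(\frac\delta\nu+\frac{|v-1|_4^2}{\sqrt{n\nu}}\Big).
$$

The first two terms cancel up to $O(\delta/\nu)$, by (21). $\square$

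PROOF OF LEMMA 7.1. Let $\hat\Sigma$ be the empirical second moment operator of $\tilde X$ from half of the $m$ observations. By (M2), (M3) and Minkowski's inequality,

$$
\|(\Sigma+\epsilon^2)^{-1/2}\tilde X\|_q^2\le C_q^2\sum_j\frac{\lambda_j}{\lambda_j+\epsilon^2}\le CC_q^2\,\epsilon^{-2/a}. \tag{22}
$$

Hence $(\Sigma+\epsilon^2)^{-1/2}(\hat\Sigma-\Sigma)(\Sigma+\epsilon^2)^{-1/2}$ has mean squared Hilbert–Schmidt norm at most $C\epsilon^{-4/a}/m=Cm\epsilon^4$. This gives (16).

From a fixed dense sequence in the parameter ball, select greedily a maximal set that is $C\epsilon$-separated in the seminorm $|\hat\Sigma^{1/2}\cdot|$, with $C$ large. On (16), this set is $\epsilon$-separated and is a $C'\epsilon$-net in the seminorm $|\Sigma^{1/2}\cdot|$. In model (9), combine it with an $\epsilon$-net of the class (R1) in the norm $\sup_v|G(v)|/(1+|v|)$.

The classical entropy bounds are $C\epsilon^{-2/a}$ for an ellipsoid with semiaxes $Cj^{-a/2}$, and $C\epsilon^{-1/r}$ for a $C^r$ ball on an interval. So we obtain at most $\exp(Cm\epsilon^2)$ candidates. By (M2), one of them is within $C\epsilon$ of $f$ in $L^4$.

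Let $U=(Y,Y^2)$, or $U=Z$ for Gaussian observations. Then $\mathbf E(U|X)=\mathcal M(f(X))$ for a known map $\mathcal M$, which is bi-Lipschitz on bounded sets of admitted values of $f$. Let $[\cdot]$ be the projection onto the ball of radius $T$. Choose $f^0$ to minimize $\sum|[U_i]-[\mathcal M(f'(X_i))]|^2$ over the candidates $f'$, using the other half of the observations.

Relative to $u^*=\mathbf E([U]\mid X)$, each loss difference is bounded by $4T^2$, and its variance is at most $16T^2$ times its mean. Bernstein's inequality and a union bound give, with probability at least $1-1/n$,

$$
\|[\mathcal M(f^0)]-u^*\|_2^2\le3\min_{f'}\|[\mathcal M(f')]-u^*\|_2^2+CT^2\epsilon^2.
$$

All moments of $U$ are bounded, so $u^*$ and $[\mathcal M(f)]$ are within $O(1/n)$ of $\mathcal M(f)$ in $L^2$. The minimum is $O(\epsilon^2)$, by (M4) and Hölder's inequality. Finally, the projection is inactive where $|f^0|\le A$. This proves (17). $\square$

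PROOF OF LEMMA 7.2. Put $\Xi_0(x)=\epsilon(\hat\Sigma+\epsilon^2)^{-1/2}(1,x)$. By (16) and (22), $\|\Xi_0(X)\|_q\lesssim\epsilon^{1-1/a}$. Suppose that $\Delta(x)=\langle b',(1,x)\rangle$ with $|b'|\le C$ and $\|\Delta\|_2\lesssim\epsilon$. Then, by (16),

$$
\Delta=\langle b_0,\Xi_0\rangle,\qquad b_0=\epsilon^{-1}(\hat\Sigma+\epsilon^2)^{1/2}b',\qquad|b_0|\lesssim1. \tag{23}
$$

In model (1), take $\Delta=f_1-f_1^0$. By (M2) with $q=4$, the event excluded in (17) carries at most half of $\|\Delta\|_2^2$ when $A$ is large. So $\|\Delta\|_2\lesssim\epsilon$, and the lemma holds with $\Xi=\Xi_0$ and $\omega=0$.

In model (9), write $f^0=G^0(\eta^0)$ with $\eta^0=\langle\beta^0,X\rangle$. By (R1),

$$
|f_1-f_1^0|\ge R^{-1}\big|\eta^0-(G_1^0)^{-1}(G_1(\eta))\big|.
$$

Choose $A$ so that the event excluded in (17) has probability at most $c/2$. Then (R2) gives $\sigma_{\beta^0}\lesssim\epsilon$. Thus $\Delta=t_0+t_1\eta-\eta^0$ satisfies $\|\Delta\|_2\lesssim\epsilon$, where $t_0,t_1$ are the least squares coefficients. These are bounded, because $\operatorname{Var}(\eta)$ is bounded below. Hence (23) applies.

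Put $d(v)=G(v)-G^0(t_0+t_1v)$. Then

$$
|f-f^0-d(\eta)|\le R|\Delta|. \tag{24}
$$

Use (17) on the event $\{|\eta|\le A,|\Delta|\le1\}$, Chebyshev's inequality for $\{|\Delta|>1\}$, and the density bound in (R2). This gives $\int_{-A}^A|d|^2\lesssim\epsilon^2$ for each $A$. It follows that $t_1\ge1/(2R^2)$, since otherwise $d_1'\ge1/(2R)$ everywhere.

Consequently $d$ is affine on both sides of a fixed interval, with coefficients $O(\epsilon)$. On a bounded interval, the Gagliardo–Nirenberg inequality gives $\sup|d^{(j)}|\lesssim\epsilon^{(2r-2j)/(2r+1)}$ for $j=0,1$, because $d^{(r)}$ is bounded. Hence

$$
\|d(\eta)\|_2\lesssim\epsilon,\qquad|d(v)|\lesssim\rho_n(1+|v|),\qquad\sup|d'|\lesssim\epsilon_1:=\epsilon^{(2r-2)/(2r+1)}.
$$

With (24), this proves both bounds on $f-f^0$.

Let $\tilde G(v)=G_1((v-t_0)/t_1)$, so that $f_1=\tilde G(\eta^0+\Delta)$. Then

$$
f_1-f_1^0=(\tilde G-G_1^0)(\eta^0)+\tilde G'(\eta^0)\Delta+\omega,\qquad|\omega|\le C\Delta^2,
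$$

and $\|\omega\|_2\lesssim\epsilon^2$ by (M2).

Consider the Hilbert space of functions with squared norm $u(0)^2+\int u'(v)^2(1+v^2)^{-1}dv$. Evaluation at $v$ is represented by an element $k_v$ with $|k_v|^2=1+|v|+|v|^3/3$. In this space, $\tilde G-G_1^0$ has norm $O(\epsilon_1)$ and $\tilde G'$ has bounded norm. The lemma follows with

$$
\Xi=(\epsilon_1k_{\eta^0},\ k_{\eta^0}\otimes\Xi_0),\qquad b=\big((\tilde G-G_1^0)/\epsilon_1,\ \tilde G'\otimes b_0\big).\qquad\square
$$

PROOF OF THEOREM 5.1. We construct a decision problem in which Gaussian data do strictly better than binary data.

Let $\mathbf X$ be an $n\times d$ matrix with rows of unit length, where $d/n$ is fixed and $\|\mathbf X\mathbf X^T-I\|\le0.05$ with probability tending to one. Independently, let $b\sim N(0,\tau^2I/d)$. Put $\theta=\mathbf Xb$ and $v=\tau^2n/d$. Then $|\theta|^2\to v$ and $n^{1/3}|\theta|_\infty\to0$ in probability.

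Let the observation $y$ have log likelihood ratio $\langle\theta,y\rangle-|\theta|^2/2+o_p(1)$, relative to either fair signs or standard normal variables. Under this reference law, $|\mathbf X^Ty|^2/n\to1$. So the likelihood ratio, divided by

$$
\Lambda=\exp\{\langle\theta,y\rangle-\tau^2|\mathbf X^Ty|^2/(2d)\},
$$

tends to one. The variable $\Lambda$ has mean one and converges in law to $\exp N(-v/2,v)$, so it is uniformly integrable. Hence the distance between the two corresponding joint laws of $(\mathbf X,b,y)$ tends to zero. Under the law with density $\Lambda$, the pair $(\mathbf X,y)$ keeps its reference law, and $b$ is conditionally $N(\tau^2\mathbf X^Ty/d,\tau^2I/d)$.

The statistician chooses $u\in\{0,\pm1\}^n$ with exactly $k=\lfloor n/25\rfloor$ nonzero entries, and wins if $\langle\theta,u\rangle>0$. With $\Phi$ the normal distribution function, the posterior probability of winning is

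$$
\Phi(\sqrt v\,q),\qquad q=\frac{u^T\mathbf X\mathbf X^Ty}{\sqrt n\,|\mathbf X^Tu|}.
$$

For sign data, every choice has $q\le(0.2+0.05)/\sqrt{0.95}<0.26$. For Gaussian data, at least $k$ coordinates exceed $2$ in absolute value, with probability tending to one. Matching their signs gives $q\ge(0.4-0.05)/\sqrt{1.05}-o_p(1)$, and this constant exceeds $0.34$. Any kernel from sign data to Gaussian data therefore has asymptotic error at least

$$
\Phi(0.34\sqrt v)-\Phi(0.26\sqrt v).
$$

For (a), take $\mathbf X=I$ and $\tau=\delta/2$.

For (b), identify the span of $d$ orthonormal functions with $\mathbb R^d$. From each antipodal pair in $\{\pm d^{-1/2}\}^d$, choose one point by a fair coin. Let $X$ be uniform on the chosen points. Each $|\langle b',X\rangle|$ has the same law as for the full cube, and $|\mathbf EX|\le1/(2\sqrt d)$ with probability tending to one. Then (M1), (M2) and (M4) hold with fixed constants, and $\lambda_j\le3/j$.

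Take $\alpha=0$, $\beta=2b$ and $\tau=R/4$. The observations $y_i=2Y_i-1$ and $y_i=Z_i$ have likelihoods of the required form, since $H(2t)=t+O(t^2)$. Up to a vanishing error, the rows of $\mathbf X$ are independent, uniform on the cube, and from distinct pairs. For such rows, $\|\mathbf X\mathbf X^T-I\|\le C\sqrt{n/d}$ with probability tending to one [Vershynin (2018), Theorem 4.6.1]. So it suffices to take $d/n$ large.

An action now consists of $k$ points $x_j$ from distinct pairs, with signs $u_j$. It wins if all $x_j$ lie in the support of $X$ and $\langle b,\sum u_jx_j\rangle>0$. An action that uses an unobserved pair wins with conditional probability at most $1/2$, which can already be achieved with observed points. The problem thus reduces to the one above. $\square$
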